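# Classification of canonical covers of low degree without the Galois hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all canonical covers of degree 4 and 5 of surfaces of minimal degree, smooth or singular, with no assumption on the monodromy. The quadruple covers are complete intersections of two conics in a sum of two line bundles, and they fall into six types. Those that do not factor through a double cover exist precisely for geometric genus 3, 4, 5, 6, 7, 8 and 10. Quintuple covers exist only over the plane. We also prove that a sextuple cover with geometric genus at least 26 is a double cover of a triple cover, or a divisor in a threefold fibred by abelian surfaces.

## Introduction

If the canonical map of a minimal surface of general type has degree $n$ onto a surface, then $K^2\ge n(p_g-2)$. Equality holds exactly when the canonical model is a canonical cover of a surface of minimal degree. These extremal surfaces were classified by Horikawa for $n=2$, and by Horikawa and Konno for $n=3$ (see [Ho], [K] and also [MP1]).

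For larger $n$ the known classifications assume a group action. Gallego and Purnaprajna classified the quadruple *Galois* covers, for smooth targets in [GP1] and for singular targets in [GP2]. Dorothée and Gallego [DG] have classified the *abelian* covers of degree at most 8 of smooth targets.

Without a group there are partial results. Horikawa studied quadruple planes, and Oliverio [O] studied regular even surfaces with $p_g=4$ and $K^2=8$. Mendes Lopes, Pardini and Pignatelli [MPP] proved, in a setting that allows some base points, that $n=5$ forces $p_g\le5$. They left $p_g=4$ and $5$ open.

Here we remove both the Galois hypothesis and the smoothness of the target from the main theorem of [GP1], and then go on to degrees 5 and 6. The notation is fixed in Section 1.

**Theorem.** *Let $\varphi:X\to W$ be a canonical cover of degree $n$ of a surface of minimal degree, and let $H$ be the hyperplane bundle of $W$.*

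**A)** *If $n=4$, then $X$ is defined in the total space of a sum of line bundles $L_1\oplus L_2$ by*
$$u_1^2=s_1u_2+t_1,\qquad u_2^2=s_2u_1+t_2,\tag{$*$}$$
*where $s_1\in H^0(2L_1-L_2)$, $s_2\in H^0(2L_2-L_1)$ and $t_i\in H^0(2L_i)$. The possibilities are:*

| | $W$ | $L_1$ | $L_2$ | $q(X)$ |
|---|---|---|---|---|
| A.1 | linear $\mathbf P^2$ | $\mathcal O(2)$ | $\mathcal O(2)$ | $0$ |
| A.2 | quadric cone $\mathbf P(1,1,2)$ | $\mathcal O(3)$ | $\mathcal O(3)$ | $0$ |
| A.3 | $S(m-e,m)$, $0\le e\le2$ | $C_0+(m+1)f$ | $2C_0+(e+1)f$ | $0$ |
| A.4 | $S(m,m)$ | $C_0+(m+2)f$ | $2C_0$ | $1$ |
| A.5 | $S(m,m)$, $m\ge2$ | $(m+1)f$ | $3C_0+f$ | $m$ |
| A.6 | $S(m,m)$ | $(m+2)f$ | $3C_0$ | $m+3$ |

*In A.2 the equations are read in $\mathbf P(1,1,2,3,3)$.*

**B)** *If $n=5$, then $W$ is linear $\mathbf P^2$ and $X$ is regular. The cover is given, as in Proposition 1.4, by a harmonic ternary cubic whose coefficients are quadratic forms on $\mathbf P^2$.*

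**C)** *If $n=6$ and $p_g(X)\ge26$, then $W=S(m-e,m)$ is a smooth scroll over $B=\mathbf P^1$. There is a bundle $U=\mathcal O_B(j_1)\oplus\mathcal O_B(j_2)$, with $j_i\in\{0,1\}$ and $q(X)=2-\deg U$, such that one of the following holds.*

1. *$e\le2$, and $X$ is a double cover of a normal triple cover $\psi:Y\to W$. The trace zero modules of $Y\to W$ and $X\to Y$ are $U^*\otimes\omega_{W/B}$ and $\omega_Y\otimes\psi^*H^*$.*

2. *$W$ is a $\mathbf P^1$-subbundle, with normal bundle $H(2f)\otimes\det U^*$, of a $\mathbf P^2$-bundle $P\to B$, and $\varphi$ is the restriction of a flat Gorenstein cover $\Phi:T\to P$ with*
$$\Phi_*\mathcal O_T=\mathcal O_P\oplus(U^*\otimes\Omega_{P/B})\oplus(\det U^*\otimes\omega_{P/B}),\qquad\omega_{T/B}=\det U.$$
*The general fibre of $T\to B$ is an abelian surface with a polarization of type $(1,3)$.*

*Conversely, a cover as in A), B) or C) is a canonical cover whenever $X$ has at worst canonical singularities. The general member of each family in A) and B) is smooth. Both C.1 and C.2 occur with unbounded $p_g$.*

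The Galois covers of [GP1] and [GP2] are those with $s_1=s_2=0$ or, up to exchanging the indices, $t_1=s_2=0$. Every quadruple canonical cover therefore deforms to a smooth bidouble cover. On the other hand, the general member of A.1–A.4 is not Galois. Monodromy group $S_4$ occurs exactly for $p_g\in\{3,4,5,6,7,8,10\}$.

For $p_g\ge30$ the only possible degrees are 2, 4, 6 and 8 (Proposition 1.6), so in that range only degree 8 remains. We do not classify that degree, nor the remaining covers with $n\ge6$ and $p_g\le29$.

The splitting $\varphi_*\mathcal O_X=\mathcal O_W\oplus N\oplus(\omega_W\otimes H^*)$ and the self-duality of $N$ are known (see [GP1], [Di], [DG]). We use the fact that this duality is a *symmetric form* compatible with multiplication. For $n=4$ this forces $N$ to split, for $n=5$ it makes $N$ rigid, and for $n=6$ it makes $N$ a tensor product. The equations $(*)$ are natural deformations of bidouble covers in the sense of Catanese [C]. Local equations close to those of Proposition 1.4 occur in the work of Ranestad and Schreyer [RS] and, in degree 6 and in connection with $(1,3)$-polarizations, of Dias [Di].

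## 1. Canonical covers of surfaces of minimal degree

**Convention.** The ground field is $\mathbf C$. Pullbacks of bundles from a base curve are not indicated.

**Notation.** A surface $W$ of minimal degree is linear $\mathbf P^2$, the Veronese surface, a smooth rational normal scroll, or a cone.

1. The scroll $S(m-e,m)$, with $m\ge e+1$, is the Hirzebruch surface $\mathbf F_e$ embedded by $H=C_0+mf$. Here $C_0^2=-e$, and $f$ is a fibre of $\pi:W\to B=\mathbf P^1$.
2. The cone of degree $e\ge2$ is $\mathbf P(1,1,e)$, with coordinates $x_0,x_1,y$ and $H=\mathcal O(e)$.
3. We put $L=H\otimes\omega_W^*$.

**Definition 1.1.** A *canonical cover* is a finite surjective morphism $\varphi:X\to W$, where $X$ is a normal projective surface with at worst canonical singularities, such that $\omega_X=\varphi^*H$ and $H^0(\omega_X)=H^0(H)$.

When $W$ is smooth, $\mathcal A=\varphi_*\mathcal O_X$ is locally free. The next remark lets us treat cones in the same way.

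**Remark 1.2.** Let $W$ be a cone, the quotient of $\widehat W=\mathbf A^3\smallsetminus\{0\}$ by $\mathbf G_m$. A *bundle on $W$* will mean an equivariant bundle on $\widehat W$, and cohomology will mean invariant cohomology. The line bundles are then the $\mathcal O(j)$, and $L=\mathcal O(2e+2)$.

Pull $\varphi$ back to the complement of the line $x_0=x_1=0$, and extend it to a finite normal cover $\widehat X\to\widehat W$. Let $X'\to\mathbf A^2$ be its restriction to $y=1$. Over $y\ne0$, the variety $\widehat X$ has the étale cover $X'\times\mathbf G_m$, so $X'$ is normal. Also $X'$ is finite over an open subset of $X$, and étale over it outside finitely many points. Hence $X'$ has canonical singularities.

It follows that $\widehat X$ is Cohen–Macaulay, so the direct image $\mathcal A$ of $\mathcal O_{\widehat X}$ is a bundle on $W$. If $F$ is the Weil divisor on $X$ pulled back from a ruling, then $H^i(\mathcal A(j))=H^i(\mathcal O_X(jF))$.

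Let $N$ be a bundle with a nondegenerate symmetric form $\langle\,,\rangle$ and a symmetric trilinear form $c$, both with values in $L^*$. Define a product on $N$ by $\langle x\circ y,z\rangle=c(x,y,z)$. We call $c$ *harmonic* if $y\mapsto x\circ y$ has trace zero for every $x$.

**Proposition 1.3.** *For a canonical cover we have $\mathcal A=\mathcal O\oplus N\oplus L^*$, with the following properties.*

1. *If $\lambda$ is the projection to $L^*$, then $\langle x,y\rangle=\lambda(xy)$ is nondegenerate on $\mathcal A$ and on $N$.*
2. *$H^0(N\otimes H)=0$.*
3. *The form $c(x,y,z)=\lambda(xyz)$ on $N$ is harmonic.*

*Conversely, an algebra $\mathcal O\oplus N\oplus L^*$ satisfying 1) and 2) defines a canonical cover if the associated surface has canonical singularities.*

*Proof.* Relative duality gives an isomorphism of $\mathcal A$-modules $\mathcal A^*\cong\mathcal A\otimes L$. This is the same as a map $\lambda:\mathcal A\to L^*$ for which $\lambda(xy)$ is nondegenerate. For a cone, the isomorphism extends across the line $x_0=x_1=0$, which has codimension 2. Since $H^0(L^*)=0$, we have $\lambda(1)=0$.

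Trivialize $L$ locally and define $\varepsilon$ by $\langle\varepsilon,x\rangle=\operatorname{tr}(x)/n$. Put $w=\varepsilon-\frac12\langle\varepsilon,\varepsilon\rangle$. Then $1$ and $w$ are isotropic and $\langle1,w\rangle=1$. So
$$N=\{1,w\}^\perp=\ker\lambda\cap\ker\operatorname{tr}$$
is nondegenerate, and $w$ spans a summand isomorphic to $L^*$. This proves 1), and 2) follows from Definition 1.1.

For $x,y\in N$, put $b(x,y)=\lambda(xyw)$ and $\rho(x)=\lambda(xw^2)$. Define $b^\sharp:N\to N$ by $\langle b^\sharp x,y\rangle=b(x,y)$. Then
$$xy=\langle x,y\rangle w+x\circ y+b(x,y),\qquad xw=b^\sharp x+\rho(x).\tag{1.3.1}$$
So the trace of $y\mapsto x\circ y$ equals $\operatorname{tr}(x)=0$, which is 3).

Conversely, 1) gives $\omega_X=\varphi^*(\omega_W\otimes L)=\varphi^*H$. Then 2) gives $H^0(\mathcal O_X)=\mathbf C$ and $H^0(\omega_X)=H^0(H)$. ∎

Now let $N$ have rank $\nu\ge3$ and let $c$ be harmonic. For a symmetric bilinear form $b$, consider
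$$\begin{aligned}&\langle x\circ z,y\circ t\rangle-\langle y\circ z,x\circ t\rangle\\&\quad+\langle x,z\rangle b(y,t)+b(x,z)\langle y,t\rangle-\langle y,z\rangle b(x,t)-b(y,z)\langle x,t\rangle.\end{aligned}\tag{1.3.2}$$
This tensor has the symmetries of a curvature tensor. In an orthonormal frame $e_i$, its contraction in $y,t$ is
$$-\sum_i\langle x\circ e_i,z\circ e_i\rangle+(\nu-2)b(x,z)+\operatorname{tr}(b)\langle x,z\rangle.$$
Exactly one $b$ makes the contraction vanish, and this $b$ is quadratic in $c$. We denote the resulting tensor (1.3.2) by $\operatorname{Weyl}(c)$. It is a trace-free curvature tensor, so it vanishes identically when $\nu=3$.

**Proposition 1.4.** *Let $n\ge5$. The algebra $\mathcal A$ is determined by $N$, $\langle\,,\rangle$ and $c$, and $\operatorname{Weyl}(c)=0$.*

*Conversely, on any variety and for any line bundle $L$, a harmonic $c$ with $\operatorname{Weyl}(c)=0$ defines by (1.3.1) a commutative associative algebra $\mathcal O\oplus N\oplus L^*$ on which $\lambda(xy)$ is nondegenerate.*

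*Proof.* Given $b$ and $\rho$, let $m_x$ be the operator defined by (1.3.1) and $m_x1=x$. It is self-adjoint for the form in which $1,w$ are a hyperbolic pair orthogonal to $N$. So $[m_x,m_y]$ is skew-adjoint, and it kills $1$. Its component $N\to N$ is (1.3.2) up to sign. Its only other component is
$$\theta(x,y,z)=\langle[m_x,m_y]z,w\rangle=\langle y,z\rangle\rho(x)-\langle x,z\rangle\rho(y)+b(y\circ z,x)-b(x\circ z,y).$$
The contraction of $\theta$ in $y,z$ vanishes if and only if
$$(\nu-1)\rho(x)=\sum_ib(x\circ e_i,e_i).\tag{1.4.1}$$

In $\mathcal A$ the $m_x$ commute. Hence $\operatorname{Weyl}(c)=0$, and $b$ and $\rho$ are determined by $c$. Since $N$ generates $\mathcal A$ by (1.3.1), the first assertion follows.

For the converse, define $b$ as above and $\rho$ by (1.4.1). Then $[m_y,m_z]t=\theta(y,z,t)\cdot1$ for $t\in N$. The Jacobi identity, applied to $t$ and paired with $s\in N$, reads
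$$\sum_{\text{cyclic in }x,y,z}\big(\theta(y,z,t)\langle x,s\rangle+\theta(y,z,s)\langle x,t\rangle\big)=0.$$
Contracting in $x,s$ gives $(\nu-1)\theta=0$. So the $m_x$ generate a commutative algebra of self-adjoint operators, with cyclic vector $1$. Evaluation at $1$ identifies this algebra with $\mathcal O\oplus N\oplus L^*$. ∎

**Corollary 1.5.** *For a canonical cover of degree $n\ge5$, the form $c$ vanishes at no point of $W$ (of $\widehat W$, if $W$ is a cone).*

*Proof.* Suppose $c$ vanishes at a point of $W$, or of the slice $\mathbf A^2$ of Remark 1.2, with maximal ideal $\mathfrak m$. Then $b$ and $\rho$ have coefficients in $\mathfrak m^2$. By (1.3.1), $J=\mathfrak m^2\oplus\mathfrak mN\oplus\mathcal Ow$ is an ideal containing $N\cdot N$. So $\mathcal A/J$ is local, with a square-zero maximal ideal of dimension $n$. But canonical surface singularities have embedding dimension at most 3. ∎

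We end the section with some numerical restrictions. Part 1) is known (see [GP3, Proposition 3.3] and [MPP]), and the bound $n\le9$ in part 3) is Beauville's [Be].

**Proposition 1.6.**

1. *If $W$ is a smooth scroll or the Veronese surface, then $n$ is even.*
2. *If $W$ is a cone, then $p_g(X)\le2n+2$.*
3. *If $p_g(X)\ge30$, then $W$ is a smooth scroll and $n\in\{2,4,6,8\}$.*

*Proof.* 1) We have $(\det N)^2=L^{2-n}$. The bundle $L$ has degree 3 on a fibre of a scroll, and it is $\mathcal O_{\mathbf P^2}(5)$ on the Veronese surface.

2) Let $F$ be general, so that $F^2=n/e$. On the minimal resolution, write its pullback as $F'+Z$, with $F'$ the strict transform. Then $F^2=F'^2-Z^2$, and $F'^2\ge0$ because $F'$ moves. If $Z=0$, then $F^2$ is a positive integer. Otherwise $Z$ is a nonzero vector in the dual of a sum of $ADE$ root lattices, so $-Z^2\ge\frac12$. In both cases $p_g-2=e\le2n$.

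3) The Bogomolov–Miyaoka–Yau inequality gives $n(p_g-2)\le9(p_g+1)$, so $n\le9$. Now apply 2) and 1). ∎

## 2. Quadruple canonical covers

In [GP1] the splitting of $\mathcal A$ into line bundles comes from the Galois group. We first show that it always holds.

**Proposition 2.1.** *Every quadruple canonical cover has equations $(*)$, where*
$$L_1\otimes L_2=L,\qquad H^0(H-L_1)=H^0(H-L_2)=0.\tag{2.1.1}$$
*Conversely, if (2.1.1) holds and $(*)$ defines a surface with canonical singularities, then this surface is a canonical cover of $W$.*

*Proof.* The isotropic lines in the fibres of the rank 2 bundle $N$ form an étale double cover of $W$, or of $\widehat W$. These varieties are simply connected, and $\mathbf G_m$ is connected. Hence $N=L_1^*\oplus L_2^*$ with both summands isotropic, and the form identifies $L_1\otimes L_2$ with $L$. The vanishing in (2.1.1) is Proposition 1.3, 2).

Choose local generators $u_1,u_2$ with $\langle u_1,u_2\rangle=1$. Harmonicity says that $c(u_1,u_1,u_2)=c(u_1,u_2,u_2)=0$. So $u_1\circ u_1$ is a multiple of $u_2$, and $u_2\circ u_2$ is a multiple of $u_1$. Now (1.3.1) gives the relations $(*)$. The elements $1,u_1,u_2,u_1u_2$ are a basis both of $\mathcal A$ and of the algebra defined by $(*)$, so the two algebras coincide.

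For the converse, take $\lambda$ to be the coefficient of $u_1u_2$ and apply Proposition 1.3. ∎

**Theorem 2.2.** *If $W$ is not a smooth scroll, a quadruple canonical cover of $W$ is of type A.1 or A.2.*

*Proof.* On the Veronese surface, (2.1.1) asks for two integers $\ge3$ with sum 5, which is impossible.

On $\mathbf P(1,1,e)$, including the plane $e=1$, it forces $L_1=L_2=\mathcal O(e+1)$. Then $H^1(\mathcal A)=0$, so $X$ is regular. The $s_i$ have degree $e+1$ and the $t_i$ have degree $2e+2$. If $e\ge3$, this implies $s_i\in(x_0,x_1)$ and $t_i\in(x_0,x_1)^2$. The surface $X'$ of Remark 1.2 then has embedding dimension 4 at the origin, a contradiction. ∎

**Theorem 2.3.** *A quadruple canonical cover of a smooth scroll is of type A.3, A.4, A.5 or A.6.*

*Proof.* Write $L_i=a_iC_0+b_if$ with $a_1\le a_2$. By (2.1.1),
$$a_1+a_2=3,\qquad b_1+b_2=m+e+2.$$

The sections $s_i$ and $t_i$ cannot both vanish to order $\ge2$ along a curve $\{z=0\}$. Otherwise $u_i/z$ would be integral over $\mathcal A$ without belonging to it. In particular $s_i$ and $t_i$ are not both zero.

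If $a_1<0$, then $s_1=t_1=0$. So $a_1\in\{0,1\}$, and $H^0(H-L_1)=0$ gives $b_1\ge m+1$, that is, $b_2\le e+1$. If $b_2<0$, then $s_2=t_2=0$. So $0\le b_2\le e+1$.

*Case 1: $e=0$.* The four choices of $a_1,b_2\in\{0,1\}$ are the rows A.3–A.6. For $m=1$, row A.5 becomes row A.4 after exchanging the two rulings and the two indices.

*Case 2: $e\ge1$.* Then $m\ge2$. If $r<(p-1)e$, every section of $pC_0+rf$ vanishes doubly along $C_0$. This applies to $s_2$, because $2a_2-a_1\ge3$ and $2b_2-b_1\le2e+1-m<2e$. So it cannot apply to $t_2$, and therefore
$$(2a_2-1)e\le2b_2\le2e+2.\tag{2.3.1}$$
This forces $a_2=2$, $e\le2$ and $b_2=e+1$, which is A.3.

The last column of the table follows from $q(X)=h^1(L_1^*)+h^1(L_2^*)$. ∎

Next we locate the Galois covers in these families.

**Proposition 2.4.** *A canonical cover $(*)$ is Galois with group $\mathbf Z_2\times\mathbf Z_2$ if and only if $s_1=s_2=0$. It is Galois with group $\mathbf Z_4$ if and only if $t_1=s_2=0$ or $t_2=s_1=0$.*

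*Proof.* If $s_1=s_2=0$, the sign changes of $u_1,u_2$ act on $X$. If $t_1=s_2=0$, then $(u_1,u_2)\mapsto(iu_1,-u_2)$ acts, and the remaining case is symmetric.

Conversely, let the cover be Galois with group $G$. The map $\lambda$ is unique up to a scalar, so $G$ preserves the decomposition of Proposition 1.3. Let $\chi_0$ be the character of $L^*$, and let $\chi_1,\chi_2$ be the characters of $N$. These are the three nontrivial characters of $G$.

Suppose $\chi_1\chi_2\ne\chi_0$. Then $G=\mathbf Z_4$ and $\chi_0=\chi_1^2=\chi_2^2=\chi_1/\chi_2$. Let $z_1,z_2$ be local generators of the two eigenbundles in $N$. By nondegeneracy, both $z_1^2$ and $z_2^2$ generate $L^*$. By normality, $z_1/z_2$ is then a unit of $\mathcal A$, and it lies in $L^*$. So multiplication $L^*\otimes L^*\to\mathcal O$ is an isomorphism, which is false.

Hence $\chi_1\chi_2=\chi_0$. The eigenbundles are then isotropic, so they are the $L_i^*$. Comparing characters in $(*)$ gives the result. ∎

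We now show that every case exists.

**Proposition 2.5.** *In each of the families A.1–A.6 the general surface is smooth. Its monodromy group is:*

1. *$S_4$ in A.1, in A.2, and in A.3 with $m\le2e+1$;*
2. *dihedral of order 8 in A.3 with $m>2e+1$, and in A.4;*
3. *$\mathbf Z_2\times\mathbf Z_2$ in A.5 and A.6.*

*Proof.* The systems $|2L_i|$ are base-point-free, with one exception. In A.3 with $e=2$, the system $|2L_2|$ is $C_0$ plus a base-point-free system disjoint from $C_0$. So general $t_1,t_2$ define smooth transversal curves, which miss the vertex in A.2. With $s_1=s_2=0$ the surface $(*)$ is then smooth. (In A.2, the group $\mu_2$ acts freely on the four points of $X'$ over the origin.) Smoothness is an open condition.

In the families listed in 3), the spaces containing $s_1$ and $s_2$ are zero. In those listed in 2), we always have $s_2=0$, while $s_1t_1\ne0$ in general. The general cover there factors through $u_2^2=t_2$ and is not Galois, so its group is dihedral.

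In the families listed in 1), both $s_i$ can be nonzero. Near a general point $p$, elimination of $u_2$ gives
$$u_1^4-2t_1u_1^2-s_1^2s_2u_1+t_1^2-s_1^2t_2=0.$$
Choose an analytic function $z$ near $p$ with $8z^3=-s_1^2s_2$. The quartic equals $(u_1-z)^3(u_1+3z)$ exactly where $t_1=3z^2$ and $t_2=12z^4/s_1^2$.

Both systems $|2L_i|$ embed a neighbourhood of $p$. So we can choose the $t_i$ so that these two curves meet transversally at $p$, and such an intersection persists under small changes of all the coefficients. The fibre over it has type $(3,1)$, and nearby branch points have type $(2,1,1)$. The monodromy group is therefore transitive, has order divisible by 3 and contains a transposition. Hence it is $S_4$. ∎

The pairs $(e,m)$ in 1) are $(0,1)$, $(1,2)$, $(1,3)$, $(2,3)$, $(2,4)$, $(2,5)$, and $p_g=2m-e+2$. Together with A.1 and A.2, this gives the following.

**Corollary 2.6.** *Quadruple canonical covers that do not factor through a double cover are regular, and they exist if and only if $p_g\in\{3,4,5,6,7,8,10\}$. Every quadruple canonical cover with $q\ge2$ is a bidouble cover.*

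**Remark 2.7.** The proof of Proposition 2.1 also works when $\mathbf P^2$ or $\mathbf F_e$ is embedded by a complete linear system, but not with minimal degree. On $\mathbf P^2$, condition (2.1.1) then has no solution.

On $\mathbf F_e$, let $H=aC_0+mf$ with $a,m\ge2$. Then (2.1.1) gives $b_1\ge m+1$, $b_2\le e+1$, $a_2\ge a+1$ and $a_1\le1$. Inequality (2.3.1) excludes $e\ge1$, and for $e=0$ we get $s_1=s_2=0$. So all these quadruple canonical covers are bidouble, and their list in [DG] is complete without the abelian hypothesis.

## 3. Quintuple canonical covers

By Proposition 1.6, only the plane and the cones need to be considered. Let $W$ be a cone. The point $p=(0,0,1)\in\widehat W$ has stabilizer $\mu_e\subset\mathbf G_m$.

**Lemma 3.1.** *Let $E$ be a bundle of rank 3 on the cone $W$, with a nondegenerate symmetric form with values in $\mathcal O$. If $H^1(E)=H^0(E(-1))=0$, then $\mu_e$ acts trivially on the fibre $E_p$.*

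*Proof.* The bundle $\det E$ is 2-torsion, hence trivial. So $\mathfrak{so}(E)\cong\Lambda^2E\cong E$, and $\mu_e$ acts through $SO(E_p)$. Consider the Atiyah sequence of infinitesimal isometries,
$$0\to\mathfrak{so}(E)\to\operatorname{At}(E)\to T_{\widehat W}\to0.$$
Since $H^1(E)=0$, its $\mathbf G_m$-invariant sections give a surjection of finite-dimensional Lie algebras. By Levi's theorem, the algebra $\mathfrak{sl}_2$ acting on $x_0,x_1$ lifts.

The lift acts on each graded piece of the finitely generated module $\Gamma=\bigoplus_jH^0(E(j))$, so it integrates to $SL_2$. Thus $SL_2$ acts on $E$ by isometries, commuting with $\mathbf G_m$.

If $SL_2\to SO(E_p)$ is nontrivial, it is surjective. Then $\mu_e$ maps to the centre of $SO_3$, which is trivial.

Suppose instead that $SL_2$ acts trivially on $E_p$. The invariants $I=\Gamma^{SL_2}$ form a graded free $\mathbf C[y]$-module. By complete reducibility $I\to E_p$ is onto, so $\operatorname{rk}I\ge3$.

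Let $\sigma\in I$ vanish at a point $(x_0,x_1,t)$ with $(x_0,x_1)\ne0$. The orbit of this point is dense in the plane $y=t$, so $\sigma\in(y-t)I$. Hence $I\otimes_{\mathbf C[y]}\mathcal O\to E$ is injective on fibres outside the line $x_0=x_1=0$. It is therefore an isomorphism outside codimension 2, and so everywhere.

Thus $E=\bigoplus\mathcal O(j_i)$. We have $\sum j_i=0$, and $j_i\le0$ because $H^0(E(-1))=0$. So $E$ is trivial. ∎

**Theorem 3.2.** *If $\varphi$ is a quintuple canonical cover, then $W$ is linear $\mathbf P^2$ and $N=\mathcal O(-2)^{\oplus3}$.*

*Conversely, every harmonic cubic on this bundle with values in $\mathcal O(-4)$ defines a quintuple cover. It is a canonical cover if its singularities are canonical, and the general one is smooth.*

*Proof.* Suppose $W$ is a cone and put $E=N(e+1)$. The form on $E$ has values in $\mathcal O$, and $H^0(E(-1))=H^0(N\otimes H)=0$. Moreover $H^1(E)\subset H^1(\mathcal O_X(K_X+F))$. This group vanishes by the Kawamata–Viehweg theorem, because $F$ is an ample $\mathbf Q$-Cartier Weil divisor.

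By Lemma 3.1, $\mu_e$ acts trivially on $E_p$. Now $c$ is an invariant section of $(\operatorname{Sym}^3E^*)(e+1)$, and $\mu_e$ acts on the fibre of this bundle at $p$ by a nontrivial character. So $c(p)=0$, contradicting Corollary 1.5.

Hence $W=\mathbf P^2$, $p_g=3$ and $K_X^2=5$. An irregular minimal surface of general type has $K^2\ge2p_g$ by [De], so $X$ is regular. By Kodaira vanishing and duality, $H^1(N(j))=0$ for all $j$. By Horrocks' criterion, $N$ is a sum of line bundles. Their degrees are at most $-2$ and add up to $-6$, so $N=\mathcal O(-2)^{\oplus3}$. The form $\langle\,,\rangle$ is then constant, and the coefficients of $c$ are quadratic forms.

The converse follows from Propositions 1.3 and 1.4, since $\operatorname{Weyl}(c)=0$ in rank 3. The family is parametrized by a vector space, so it remains to find one smooth member. Take the bidouble cover of a quintic del Pezzo surface branched along three general anticanonical curves. It is smooth, its canonical bundle is ample and base-point-free, and it has $p_g=3$ and $K^2=5$ (see [MP2, §4.2]). ∎

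## 4. Sextuple covers of smooth rational normal scrolls

In this section $n=6$ and $p_g=p_g(X)\ge26$. By Proposition 1.6, $W$ is a smooth scroll. Put $M=H(2f)$ and $V=\pi_*M$. Then
$$\deg V=p_g+2,\qquad\omega_{W/B}=M^{-2}\otimes\det V,\qquad L=M\otimes\omega_{W/B}^*.$$
We write $\mathbf P(\mathcal E)$ for the bundle of lines in $\mathcal E$, and $Q=\mathcal E/\mathcal O(-1)$ for its quotient bundle.

**Proposition 4.1.** *There are a bundle $U=\mathcal O_B(j_1)\oplus\mathcal O_B(j_2)$, with $j_i\in\{0,1\}$ and $q(X)=2-\deg U$, and an extension*
$$0\to V^*\otimes\det U\to\mathcal E\xrightarrow{\ o\ }\mathcal O_B\to0\tag{4.1.1}$$
*with the following property. The divisor $W=\mathbf P(\ker o)$ in $P=\mathbf P(\mathcal E)$ has normal bundle $M\otimes\det U^*$, and*
$$N\cong U^*\otimes\Omega_{P/B}|_W,$$
*where the form on the right is the product of the two determinants.*

*Proof.* A general fibre of $X\to B$ has canonical degree 6. So it is either a curve of genus 4 or three curves of genus 2. In the second case $\pi_*\mathcal A=\mathcal O\oplus\mathcal O(-i_1)\oplus\mathcal O(-i_2)$, and $H^0(\mathcal A\otimes H)=H^0(H)$ gives $i_1,i_2>m$. The curve in the Stein factorization then has genus $i_1+i_2-2\ge2m\ge p_g-2$. So $\chi(\mathcal O_X)\le3$, which contradicts $K_X^2\le9\chi(\mathcal O_X)$.

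Thus the fibres $X_t$ are connected, and $h^0(\mathcal O_{X_t})=1$ for all $t$ (apply [BHPV, III.11] to the minimal resolution). So $N$ has no sections on any fibre of $\pi$. By self-duality, it restricts to $\mathcal O(-1)^{\oplus2}\oplus\mathcal O(-2)^{\oplus2}$ on every fibre.

Put $U=\pi_*(N\otimes M)$. The direct image of $\omega_{X/B}$ is $V\oplus U$, which is nef by Fujita's theorem [F]. Also $H^0(U(-2))=H^0(N\otimes H)=0$. So $j_i\in\{0,1\}$, and $q(X)=h^1(U(-2))=2-\deg U$.

The subbundle $N_1=U\otimes M^{-1}$ of $N$ is isotropic, because $\operatorname{Sym}^2N_1^*\otimes L^*$ is negative on fibres. Isotropic complements to $N_1$ exist locally, and two of them differ by a section of $\Lambda^2N_1\otimes L$. Hence $N$ with its form is determined by a class in
$$H^1(\Lambda^2N_1\otimes L)=\operatorname{Ext}^1(\omega_{W/B},M^{-1}\otimes\det U).$$
Let $0\to M^{-1}\otimes\det U\to\mathcal G\to\omega_{W/B}\to0$ be the corresponding extension. Local splittings of $\mathcal G$ give isotropic complements in $U^*\otimes\mathcal G$ with the same cocycle. So $N\cong U^*\otimes\mathcal G$.

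The bundle $Q_W=\mathcal G^*\otimes M^{-1}\otimes\det U$ is an extension of $\mathcal O_W$ by $M\otimes\det V^*\otimes\det U$. Put $\mathcal E=\pi_*Q_W$. Pushing this extension forward gives (4.1.1). The evaluation map $\mathcal E\to Q_W$ is onto, with kernel $M^{-1}\otimes\det U$. This identifies $W$ with $\mathbf P(\ker o)$, and gives $\mathcal O_P(1)|_W=M\otimes\det U^*$ and $Q|_W=Q_W$. Finally $\Omega_{P/B}=Q^*(-1)$ restricts to $\mathcal G$. ∎

The harmonic cubics on a tensor product of two planes form the tensor product of the two spaces of binary cubics. Also $\pi_*\operatorname{Sym}^3Q_W=\operatorname{Sym}^3\mathcal E$, because $Q_W$ is $\mathcal O\oplus\mathcal O(1)$ on fibres. Therefore
$$c\in H^0\big(B,\ \operatorname{Sym}^3U\otimes\det U^*\otimes\operatorname{Sym}^3\mathcal E\otimes\det\mathcal E^*\big).\tag{4.1.2}$$
In particular, *$c$ extends to a harmonic cubic on $U^*\otimes\Omega_{P/B}$ over all of $P$*, with values in $\det U^*\otimes\omega_{P/B}$. Its Weyl tensor vanishes along $W$.

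For $t\in B$, let $\Lambda_t\subset\operatorname{Sym}^3\mathcal E_t$ be the span of the four coefficients of $c$ with respect to a basis of $\operatorname{Sym}^3U_t$. It is a space of cubics on the plane dual to $P_t$. A point $z\in P_t$ is a line in that plane, and $c(z)$ is obtained by restricting the cubics to this line. The points of $W_t$ are the lines through the point $o_t$.

**Lemma 4.2.** *For general $t$, the cubics of $\Lambda_t$ have no common singular point.*

*Proof.* Suppose they have one, and choose a line through it and $o_t$. Take a basis $\xi_1,\xi_2,\xi_3$ of $\mathcal E_t$ such that the point is $\xi_1=\xi_2=0$ and the line is $\xi_2=0$.

Let $x$ be a parameter on $W_t$ at the point corresponding to this line. Near that point, $Q$ has basis $\xi_1,\xi_3$, and $\xi_2\in xQ$. Since $\Lambda_t\subset(\xi_1,\xi_2)^2$, each of the binary cubics has the form
$$g=g_0\xi_1^3+g_1\xi_1^2\xi_3+xg_2\xi_1\xi_3^2+x^2g_3\xi_3^3,$$
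with the $g_i$ regular. Let $Q'\subset Q$ be spanned by $\xi_1$ and $x\xi_3$. Then $xg\in\operatorname{Sym}^3Q'$, so $g\otimes(\xi_1\wedge\xi_3)^{-1}$ lies in $\operatorname{Sym}^3Q'\otimes\det Q'^*$.

After trivializing $\mathcal O(1)$, this says that $c$ is regular on the strictly larger module $U_t^*\otimes Q'^*$, with values in $\det U_t^*\otimes\det Q'^*$. By Proposition 1.4, it defines a finite algebra that strictly contains $\mathcal A|_{W_t}$ and agrees with it generically. This contradicts the smoothness of $X_t$. ∎

In rank 4 the Weyl tensor is the sum of its self-dual and anti-self-dual parts. On $P$ these are
$$\alpha\in H^0\big(\operatorname{Sym}^4U\otimes\det U^*\otimes\omega_{P/B}^*\big)$$
and a section $\beta$ of a twist of $\operatorname{Sym}^4Q$.

**Lemma 4.3.** *If $\alpha=0$ on $P$, then $\beta=0$ on $P$.*

*Proof.* Fix a general $t$ and drop it from $U_t$ and $\Lambda_t$. Binary cubics carry an invariant symplectic form. Contracting $c\otimes c$ with this form in one factor or the other gives, at each $z\in P_t$,
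$$\hat\alpha\in\Lambda^2\operatorname{Sym}^3U=\operatorname{Sym}^4U\oplus\mathbf C,\qquad\hat\beta\in\Lambda^2\operatorname{Sym}^3Q_z=\operatorname{Sym}^4Q_z\oplus\mathbf C.$$
The two scalar parts are the same invariant $\iota$.

Each of $\operatorname{Sym}^4U$ and $\operatorname{Sym}^4Q_z$ occurs once in $\operatorname{Sym}^2(\operatorname{Sym}^3U\otimes\operatorname{Sym}^3Q_z)$. So $\alpha$ and $\beta$ are universal constant multiples of the quartic parts of $\hat\alpha$ and $\hat\beta$. Exchanging the two factors shows that both constants vanish or neither does. In the first case there is nothing to prove, so assume the second.

At a point where $\iota\ne0$, the condition $\alpha=0$ says that $c:(\operatorname{Sym}^3U)^*\to\operatorname{Sym}^3Q_z$ is a symplectic similitude. Then $\beta=0$ there. So we may assume $\iota\equiv0$ on $P_t$. Then $\hat\alpha=0$, which means that $\Lambda$ restricts on every line to an isotropic space of binary cubics. Also $\hat\beta=0$ along $W_t$.

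Suppose $\hat\beta\not\equiv0$, so that $\dim\Lambda\ge2$. We claim that $\Lambda=h\cdot\Sigma$, where $h$ is a conic and $\Sigma$ is a space of linear forms.

*Case 1: $\dim\Lambda=2$.* Let $g_1,g_2$ be a basis. Then $\hat\beta$ is a nonzero constant multiple of $g_1\wedge g_2$, so $g_1$ and $g_2$ are proportional on every line through $o_t$. Hence $g_i=hg_i'$, where the $g_i'$ are coprime forms of some degree $j\ge1$ in the linear forms vanishing at $o_t$. Lemma 4.2 gives $j=1$.

*Case 2: $\dim\Lambda\ge3$.* Isotropic subspaces have dimension at most 2. So, given any net in $\Lambda$, every line is a component of one of its members. The general member of the net therefore contains a line moving in a two-parameter family. By Bertini's theorem, the net is $h\cdot\mathcal E_t$. Two nets sharing a pencil have the same $h$, so $\Lambda=h\cdot\mathcal E_t$.

This proves the claim. If $h$ restricts on a general line to a product $\xi\eta$ of independent linear forms, then $\Lambda$ restricts to the span of $\xi^2\eta$ and $\xi\eta^2$, which is not isotropic. So $h$ is a square. This contradicts Lemma 4.2. ∎

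**Theorem 4.4.** *The cover $\varphi$ is as in C.1 or C.2. Conversely, a cover of a smooth scroll as in C.1 or C.2 is a canonical cover if $X$ has canonical singularities.*

*Proof.* Write $\mathcal E=\bigoplus\mathcal O(-k_i)$ with $k_1\le k_2\le k_3$, and let $\xi_i$ be local generators of the summands. By (4.1.1),
$$k_1+k_2+k_3=p_g+2-2\deg U.$$
Let $\delta$ be the largest degree of a summand of $\operatorname{Sym}^3U\otimes\det U^*$. Thus $\delta=0,2,1$ for $\deg U=0,1,2$ respectively.

By (4.1.2), the coefficients of $\xi_i\xi_j\xi_l$ in $c$ are sections of line bundles of degree at most
$$\delta+k_1+k_2+k_3-k_i-k_j-k_l.$$
If $k_3-k_2>\delta$, no monomial divisible by $\xi_3^2$ occurs, which contradicts Lemma 4.2. So $k_3-k_2\le\delta$.

*Case 1: $k_2-k_1>k_3-k_2+\delta$.* No monomial in $\xi_2,\xi_3$ alone occurs, so $\xi_1$ divides $c$. If $o(\xi_1)$ vanished at some $t$, then $\xi_1$ would define a point of $W_t$ at which $c=0$. Corollary 1.5 excludes this. So $k_1=0$, the sequence (4.1.1) splits, and $e=k_3-k_2\le2$.

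The annihilator of $\xi_1$ in $\mathcal G$ is a line subbundle isomorphic to $\omega_{W/B}$. It gives an isotropic summand $N_2=U^*\otimes\omega_{W/B}$ of $N$ on which $c$ vanishes. For $x,y\in N_2$ we have $\langle x,y\rangle=0$ and $x\circ y\in N_2^\perp=N_2$. By (1.3.1), $\mathcal O\oplus N_2$ is a subalgebra. It is saturated in $\mathcal A$, so it defines a normal triple cover $\psi:Y\to W$, and $X\to Y$ has degree 2.

Let $\mathcal M$ be the trace zero module of $X\to Y$. Since $h^0(\omega_Y)=h^0(U(-2))=0$, the covering involution acts on $H^0(\omega_X)$ as $-1$. So the isomorphism $\omega_X\cong\varphi^*H$ is anti-invariant. Taking invariant parts gives $\omega_Y=\mathcal M\otimes\psi^*H$. This is C.1.

*Case 2: $k_2-k_1\le k_3-k_2+\delta$.* Then
$$28\le p_g+2\le3k_1+5\delta+2\deg U\le3k_1+12,$$
so $k_1\ge6$. We have $\omega_{P/B}^*=\mathcal O_P(3)\otimes\det\mathcal E$, and $\alpha$ vanishes on $W\in|\mathcal O_P(1)|$. Dividing $\alpha$ by the equation of $W$ gives a section on $B$ of
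$$\operatorname{Sym}^4U\otimes\det U^*\otimes\operatorname{Sym}^2\mathcal E^*\otimes\det\mathcal E.$$
Every summand of this bundle has degree at most $3+k_3-k_2-k_1\le5-k_1<0$. So $\alpha=0$, and Lemma 4.3 gives $\operatorname{Weyl}(c)=0$ on $P$. Proposition 1.4 now yields the cover $\Phi:T\to P$ extending $\varphi$, and relative duality gives $\omega_{T/B}=\det U$.

Let $S$ be a general fibre of $T\to B$. It is connected and Gorenstein, with $\omega_S$ trivial and $h^1(\mathcal O_S)=2$. It contains the smooth ample Cartier divisor $X_t$, so its singularities are isolated and it is normal. Hence $\operatorname{Pic}^0S$ is an abelian surface, and there is a nonconstant morphism $a$ from $S$ to its dual.

Suppose $S$ had a non-canonical singularity. The minimal resolution would have canonical divisor $-Z$, with $Z>0$ exceptional. It would then be birationally ruled, with $Z$ meeting the general ruling. The morphism $a$ contracts both the rulings and the components of $Z$, so it would be constant.

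Therefore the resolution has trivial canonical bundle and irregularity 2. It is an abelian surface, and so it equals $S$. The polarization $\Phi^*\mathcal O_P(1)|_S$ has self-intersection 6, so its type is $(1,3)$. This is C.2.

For the converse, $\omega_X=\varphi^*H$ follows from the double cover formula in C.1 and from adjunction in C.2. In C.1,
$$h^0(\omega_X)=h^0(\omega_Y)+h^0(\psi^*H)=h^0(H).$$
In C.2, $N\otimes H$ is an extension of $U^*\otimes\omega_{W/B}\otimes H$ by $U(-2)$, and neither bundle has sections. ∎

The proof shows that $k_3-k_2\le2$ and $k_2-k_1\le4$ in C.2. So the threefolds $T$, like the surfaces $Y$ of C.1, lie in a bounded family that does not depend on $p_g$. We do not enumerate the components of these families.

We finish with examples. The first construction goes back to Beauville [Be, §4]; for the second, compare [MP2, §4.1].

**Proposition 4.5.** *Both C.1 and C.2 occur with arbitrarily large $p_g$.*

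*Proof.* Let $C$ be a curve of genus 2 and let $\eta$ be a general line bundle of degree 1 on it. The pencil $|K_C+\eta|$ gives a triple cover of $\mathbf P^1$ with trace zero module $\mathcal O(-2)^{\oplus2}$, and $2\eta\sim p_1+p_2$ with $p_1\ne p_2$. Take $Y=C\times B\to S(m,m)$. Let $X$ be the double cover of $Y$ defined by $\eta\boxtimes\mathcal O(m+2)$, branched along $\{p_1,p_2\}\times B$ and $2m+4$ distinct fibres. It has only nodes, so it is a canonical cover of type C.1 with $p_g=2m+2$.

Let $A$ be a general $(1,3)$-polarized abelian surface. The polarization is base-point-free and gives a sextuple cover of $\mathbf P^2$. As in Proposition 1.3, the direct image of $\mathcal O_A$ is $\mathcal O\oplus N\oplus\mathcal O(-3)$. The only intermediate cohomology of the twists of $N$ is $H^1(N)=\mathbf C^2$, so $N=\Omega_{\mathbf P^2}^{\oplus2}$ by Horrocks' theorem.

Take $T=A\times B$, and let $W\subset\mathbf P^2\times B$ be a general divisor of bidegree $(1,k)$ with $k\ge3$. Then $H=\mathcal O(1,k-2)|_W$ embeds $W$ as a scroll of degree $3k-4$. The surface $X=\Phi^{-1}(W)$ is smooth by Bertini's theorem. It is a canonical cover of type C.2 with $p_g=3k-2$. ∎

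The Theorem of the Introduction follows from Propositions 2.1, 2.5 and 4.5 and Theorems 2.2, 2.3, 3.2 and 4.4.
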